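\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{The Size of Normal Modes in Random Vibrational Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, how many sites are occupied by the normal modes of $N$ random masses in which each pair is joined by a spring with probability $p$. Inside the band the answer is $1/p$, for all connectivities $d=pN$ from a large constant up to $N$. For $d\ge C\log N$ the mean inverse participation ratio is of exact order $p$, and with high probability no mode has an intensity above $Cp\log^4N$. This proves, for typical modes, the localization found by Hastings at extensive connectivity, and shows that it is lost when the connectivity is large but subextensive. At large fixed connectivity most modes fill a finite fraction of the network. The proof follows single-site decimation down to the level spacing, in an exponentially tilted ensemble.
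\end{abstract}
\maketitle

Masses coupled by random springs are among the oldest models of a disordered medium, going back to Dyson's chain~\cite{dyson}. Anderson showed that disorder can confine a wave to a few sites~\cite{anderson}, and the resulting transition was later located on the Bethe lattice~\cite{aat}. Hastings brought these questions to vibrations on random graphs~\cite{hastings}. From simulations of the complete graph he concluded that random masses localize the modes at large connectivity, and he supported this with a renormalization argument for connectivity proportional to $N$. At connectivity four he saw signs of extended modes. The range in between was left open.

Two neighboring problems have since been studied rigorously. The first is the Rosenzweig--Porter model, a diagonal matrix plus a weak dense random matrix, whose eigenvectors can occupy a power of $N$ sites~\cite{kravtsov,vsw,benigni}. The most general bounds~\cite{ceh} hold up to factors $N^\epsilon$ and require the normalized entries to have bounded moments, which fails on a graph with $p\to0$. The complete graph with uniform hopping, a rank one problem, is treated in~\cite{ossipov,asw}. The second is the Anderson model at fixed degree $d$. On the tree, extended states persist up to a disorder of order $d\log d$~\cite{aat,aw,bapst,al}. Liu and Lopatto carried this over to random regular graphs~\cite{ll}, using intensities averaged over a macroscopic energy window; such averages do not give the size of a single eigenvector. Quantum ergodicity and random matrix level statistics have been obtained on these graphs at weak disorder~\cite{as,openai}. Random masses, however, act as a disorder of order $d$. There the nonrigorous golden rule estimate~\cite{herre} suggests a size $N/d$, but at the limit of its validity, since each site has only a few resonant neighbors and its linewidth does not self-average.

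In this work we prove that the size is $N/d=1/p$. The result concerns individual modes, loses no logarithm, and is uniform from large constant connectivity to the complete graph.

{\it Networks and Mode Sizes---}
For $i<j$ let the spring constants $k_{ij}=k_{ji}$ be independent, equal to zero with probability $1-p$ and otherwise drawn from a law $\nu$ on $(0,1]$ with mean $\bar\kappa$. Set $k_{ii}=0$. The masses $m_i$ are independent of each other and of the springs, with a common density $f\le f_+$ supported in $[m_-,m_+]\subset(0,\infty)$. Put $d=pN$, $A_{ij}=k_{ij}/d$ and $D_i=\sum_jA_{ij}$, and let $D,M$ be the diagonal matrices with entries $D_i,m_i$. The dynamical matrix of~\cite{hastings}, divided by $d$, is
\[
L=M^{-1/2}(D-A)M^{-1/2}.
\]
Let $E_\alpha$ be its eigenvalues and $\psi_\alpha$ real orthonormal eigenvectors.

For large $d$ the band consists of the values of $\bar\kappa/m$. We fix a compact interval $I\subset(0,\infty)$ of positive length inside the band. Precisely, we assume that for some $\delta\in(0,1)$ and $f_->0$,
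\be\label{bulk}
f(m)\ge f_-\quad\text{whenever }|Em-\bar\kappa|\le4\delta\text{ for some }E\in I.
\ee
For the uniform springs and bounded random masses simulated in~\cite{hastings}, any compact interval in $(1/2,2)$ qualifies. Equal springs and arbitrarily narrow mass distributions are also allowed. Positive constants $c,C$ depend only on $\nu,f,I$ and may change from line to line. The average over modes and samples is
\[
\langle F\rangle=\frac{\EE\sum_{E_\alpha\in I}F(\psi_\alpha)}{\EE\,\#\{\alpha:E_\alpha\in I\}}.
\]
Our main result says that the weight of a mode sits on sites whose intensity is of order $p$.

\medskip\noindent{\bf Theorem.} {\it There is $d_0=d_0(\nu,f,I)$ such that for all $d_0\le d\le N$ and all $t\ge1$,}
\begin{align}
\Big\langle\sum_i\psi(i)^2\,\one\{\psi(i)^2<p/t\}\Big\rangle&\le Ct^{-1/2},\label{low}\\
\Big\langle\sum_i\psi(i)^2\,\one\{\psi(i)^2>tp\}\Big\rangle&\le Ce^{-ct^{1/4}}+Ce^{-cd}.\label{high}
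\end{align}

We draw three consequences.

(1) Taking $t$ a large constant in Eq.~(\ref{low}), and integrating Eq.~(\ref{high}) over $t\le1/p$, bounds the inverse participation ratio:
\be\label{ipr}
cp\le\Big\langle\sum_i\psi(i)^4\Big\rangle\le C(p+e^{-cd}).
\ee
As $d\to\infty$, it therefore stays away from zero {\it if and only if} the connectivity is extensive. In the same way, for each $q>1$, $\langle\sum_i|\psi(i)|^{2q}\rangle$ is of exact order $p^{q-1}$ once $d\ge C_q\log N$. For $d=N^a$, $0<a\le1$, all these moments give the same fractal dimension $1-a$.

(2) Let $n(\psi)$ be the least number of sites that carry half the weight of $\psi$. If $n(\psi)>t/p$, the sum in Eq.~(\ref{low}) is at least $1/2$. If $n(\psi)<1/(4tp)$, the sum in Eq.~(\ref{high}) is at least $1/4$. Hence
\[
\frac{N}{4td}\le n(\psi)\le\frac{tN}{d}
\]
for all but a fraction $C(t^{-1/2}+e^{-cd})$ of the modes. At fixed $p$ the size is bounded. At fixed $d$ it is proportional to $N$.

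(3) The expected number of pairs $(\alpha,i)$ with $E_\alpha\in I$ and $\psi_\alpha(i)^2>tp$ is at most $N^2$ times the right side of Eq.~(\ref{high}). So for $d\ge C\log N$, with probability at least $1-1/N$, {\it every} mode in $I$ obeys $\max_i\psi(i)^2\le Cp\log^4N$.

The scale $1/p$ can be guessed as follows. Decimating a neighbor $j$ shifts $L_{ii}$ by an amount $L_{ij}^2/|L_{jj}-E|$, which in~\cite{hastings} is estimated with a denominator of order one. But the smallest of $d$ denominators is of order $1/d$. The shift is then of order $1/d$, or $1/p$ level spacings. We now give the proof.

{\it Removing One Site---}
For $E\in I$ define
\[
H=D-A-EM,\qquad V_i=H_{ii}=D_i-Em_i,\qquad G=(H-\ii\eta)^{-1}.
\]
Let $H^{(i)}$ be $H$ without row and column $i$, let $G^{(i)}=(H^{(i)}-\ii\eta)^{-1}$, and let $A_i=(A_{ij})_{j\ne i}$. The Schur complement formula reads
\be\label{schur}
1/G_{ii}=V_i-\ii\eta-\Sigma_i,\qquad\Sigma_i=A_i\cdot G^{(i)}A_i.
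\ee
The self-energy $\Sigma_i$ does not depend on $m_i$. For $\eta>0$ we measure the linewidth and detuning in units of $1/d$:
\be\label{lorentz}
\gamma_i=d(\eta+\im\Sigma_i),\qquad x_i=d(V_i-\re\Sigma_i),\qquad y_i=\frac{\im G_{ii}}{d}=\frac{\gamma_i}{x_i^2+\gamma_i^2}.
\ee

At $\eta=0$ the same formula describes the modes, in a version of spectral averaging~\cite{wegner,awbook}. Fix everything but $m_i$. Except at finitely many $E$, we can define $u=(H^{(i)})^{-1}A_i$ and $\Sigma^0_i(E)=A_i\cdot u$. Such an $E$ is an eigenvalue of $L$ exactly when $m_i=m_*(E):=(D_i-\Sigma_i^0(E))/E$. It is then simple, with displacement vector $(1,u)$, and the intensity at $i$ is
\[
w_i(E)=\frac{m_*}{m_*+u\cdot Mu}.
\]
The exceptional $E$ almost surely carry no weight at $i$. Indeed, if $\xi,\tilde\xi$ are null vectors of $H$ for two values $m_i,\tilde m_i$, symmetry of $H$ gives $(m_i-\tilde m_i)\xi_i\tilde\xi_i=0$. Since $dm_*/dE=-(m_*+u\cdot Mu)/E$, changing variables from $m_i$ to $E$ gives
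\be\label{average}
\EE_{m_i}\sum_{E_\alpha\in I}\psi_\alpha(i)^2F(E_\alpha,\psi_\alpha(i)^2)=\int_I\frac{m_*f(m_*)}{E}\,F(E,w_i(E))\,dE
\ee
for $F\ge0$. The factor $m_*f(m_*)/E$ is bounded. The spectral theorem for $H^{(i)}$ gives $|u|^2\ge\im\Sigma_i/\eta$ for every $\eta>0$. Thus, wherever $f(m_*)>0$,
\be\label{wgamma}
w_i(E)\le\frac{\rho}{1+|u|^2}\le\frac{\rho\,d\eta}{\gamma_i},\qquad\rho=\frac{m_+}{m_-}.
\ee

{\it Localization Properties---}
We first check the normalization of $\langle\cdot\rangle$. The squared Hilbert--Schmidt norm of $L-\bar\kappa M^{-1}$ has mean at most $CN/d$. By the Hoffman--Wielandt inequality, on average at most $CN/d$ of the sorted $E_\alpha$ differ from the sorted $\bar\kappa/m_i$ by more than $|I|/3$. By Eq.~(\ref{bulk}), $\bar\kappa/m_i$ lies in the middle third of $I$ with positive probability. So the expected number of modes in $I$ is at least $cN$ for large $d$, and it suffices to prove the theorem with $\langle\cdot\rangle$ replaced by $N^{-1}\EE\sum_{E_\alpha\in I}$.

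To prove Eq.~(\ref{low}), let $R\ge1$ and $J_i=\{E\in I:|D_i-Em_i|\le R/d\}$. Consider first the pairs $(\alpha,i)$ with $E_\alpha\notin J_i$. If $\psi_\alpha(i)\neq0$, then $|\Sigma_i^0(E_\alpha)|>R/d$. We have $\Sigma_i^0(E)=\sum_\beta r_\beta/(\mu_\beta-E)$, where $\mu_\beta$ are the eigenvalues of the minor $L^{(i)}$, $r_\beta\ge0$, and $\sum_\beta r_\beta\le|A_i|^2/m_-$. Boole's identity~\cite{awbook} states that such a function exceeds $h$ in modulus on a set of length $2\sum_\beta r_\beta/h$. Since $\EE|A_i|^2\le1/d$, Eq.~(\ref{average}) shows that these pairs contribute at most $C/R$.

Next consider the pairs with $E_\alpha\in J_i$. By interlacing, $J_i$ contains at most one more of the $E_\alpha$ than of the $\mu_\beta$. The $\mu_\beta$ do not depend on $m_i$, so each lies in $J_i$ with probability at most $CR/d$. For each $i$ there are thus on average at most $CR/p$ such pairs. Each adds at most $p/t$ to the sum in Eq.~(\ref{low}). The total is $C/R+CR/t$, and $R=\sqrt t$ proves Eq.~(\ref{low}).

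{\it Tilted Ensembles---}
By Eq.~(\ref{wgamma}), the bound (\ref{high}) requires showing that $\gamma_i$ is rarely small, even for $\eta$ of order $1/N$. Fix $E\in I$; all estimates will be uniform in $E$. Write $K=N\eta$ and assume
\[
K\ge K_0,\qquad\eta\le1/d,\qquad d\ge d_0,
\]
with $K_0,d_0$ large. Then $d\eta=pK$, $p\le1/K\le1/2$, and $1/d\le\delta/2$. For $\lambda\ge1$ define
\[
Z_\lambda=p\sum_{j:\,|V_j|\le2\delta}\min(1,\lambda y_j),\qquad
\Phi=\int_1^\Lambda Z_\lambda\frac{d\lambda}{\lambda^{3/2}},\qquad\sigma=\frac1{2\sqrt\Lambda}.
\]
Roughly, $Z_\lambda$ is the number of neighbors with $y_j\ge1/\lambda$ that a new site would have. The order parameter is $\Phi$, and the constant $\Lambda\ge4$ will be chosen below.

Call a {\it move} either an arbitrary change of one row and the matching column of $H$, or a change of one spring constant. A move has rank at most two and alters at most two of the $V_j$. The change in $G$ then has rank at most two and norm at most $2/\eta$, so $\sum_j|\Delta G_{jj}|\le4/\eta$. Therefore
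\be\label{stable}
|\Delta Z_\lambda|\le2p+\frac{4\lambda}K\le\frac{6\lambda}K,\qquad|\Delta\Phi|\le\frac6{\sigma K}.
\ee

Let $U\ge0$ be a function of $H$ that changes by at most one in any move, and suppose that $\PP(U=0)\ge e^{-s}$ with $s\le K$. We call $dQ=e^{-U}d\PP/\EE e^{-U}$ a {\it tilted ensemble}. It has three properties. First, $Q\le e^K\PP$. Second, by Jensen's inequality,
\be\label{jensen}
\EE_QU\le\log\EE_Qe^U\le s.
\ee
Third, if we condition on data that fix $H$ up to one move of a specified row or spring, the conditional laws under $Q$ and $\PP$ agree within a factor $e$. Thus $Q$ stays close to the possibly rare event $\{U=0\}$, while single-site estimates remain valid up to constants.

We also need the $D_j$ to be typical. Given $\epsilon\in(0,1)$, let $\mathcal D$ be the event that at most $\epsilon/p$ sites have $|D_j-\bar\kappa|>\delta$. If $\mathcal D$ fails, some $r=\lceil\epsilon/(2p)\rceil$ sites deviate in the same direction. The sum of $dD_j$ over these sites is a sum of independent terms in $[0,2]$, with variance at most $2rd$, and it differs from its mean by at least $rd\delta/2$. By Bernstein's inequality this has probability at most $2e^{-crd}$. There are at most $(2ed/\epsilon)^r$ choices of the sites. Since $K\le N/d$ and $N\ge d$, for $d_0$ large depending on $\epsilon$ we obtain
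\be\label{degrees}
\PP(\mathcal D^c)\le e^{-c\epsilon N},\qquad Q(\mathcal D^c)\le\epsilon.
\ee

{\it Renormalization---}
We now show that a small value of $\Phi$ cannot reproduce itself in any tilted ensemble. In steps (1)--(4), constants do not depend on $\Lambda$ or $\epsilon$. A bar denotes the average over $i$.

(1) {\it The self-energy is usually small.} Call $i$ regular if $|D_i-\bar\kappa|\le\delta$ and $|\Sigma_i|\le\delta/2$. We claim that
\be\label{regular}
\overline{Q(i\text{ is not regular})}\le\omega:=C(K^{-1/2}+d^{-1/4})+2\epsilon.
\ee
By Eq.~(\ref{degrees}), the first condition fails with average probability at most $2\epsilon$. If only the second fails, then $V_i$ is bounded and Eq.~(\ref{schur}) gives $|\Sigma_iG_{ii}|\ge c$. The identity $(H-\ii\eta)G=1$ gives $\Sigma_iG_{ii}=\sum_jA_{ij}G_{ij}$. So it suffices to show that this sum is usually small.

Integrating over $m_j$ in Eq.~(\ref{schur}), and using $\sum_i|G_{ij}|^2=\im G_{jj}/\eta$, we have for real $a$ and $r>0$
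\be\label{wegner}
Q(|a+1/G_{jj}|\le r)\le Cr,\qquad\EE_Q\im G_{jj}\le C,\qquad\frac1{N^2}\sum_{i,j}\EE_Q|G_{ij}|^2\le\frac CK.
\ee
For a spring with $a=A_{ij}>0$, let $H'=H-a(e_i-e_j)(e_i-e_j)^T$ describe the network without it. Let $G'$ be its resolvent, and put $T=a/(a+1/G'_{jj})$. The resolvent identity gives $G_{ij}=G'_{ij}-a(G'_{ij}-G'_{jj})(G_{ii}-G_{ij})$, that is,
\[
G_{ij}\,[1-a(1-T)G'_{ij}]=(1-T)G'_{ij}(1-aG_{ii})+TG_{ii}.
\]
Call the neighbor $j$ tame if $|T|\le d^{1/4}$ and $|G'_{ij}|\le d^{1/2}$. If $j$ is tame and $|G_{ii}|\le d^{1/2}$, the bracket has modulus at least $1/2$, so
\be\label{tame}
|G_{ij}|\le4|G'_{ij}|+6d^{1/2}|T|.
\ee
Inserting a spring is a move and $p\le1/2$. Hence, for any $F\ge0$,
\be\label{insert}
\EE_Q[\one\{k_{ij}>0\}F(H',A_{ij})]\le Cp\int\nu(d\kappa)\,\EE_QF(H,\kappa/d).
\ee
On the right side, Eq.~(\ref{wegner}) bounds the probability of $|T|>r$ by $C/(dr)$. It therefore bounds the mean of $|T|\one\{|T|\le d^{1/4}\}$ by $Cd^{-1}\log d$.

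Now sum Eq.~(\ref{insert}) over $j$ and average over $i$. The probability that $i$ has a neighbor that is not tame is at most $Cd(d^{-5/4}+1/(Kd))$. The right side of Eq.~(\ref{tame}), multiplied by $A_{ij}$ and summed over tame $j$, has mean at most $C(K^{-1/2}+d^{-1/2}\log d)$. Also $Q(|G_{ii}|>d^{1/2})\le Cd^{-1/2}$. Markov's inequality yields Eq.~(\ref{regular}).

(2) {\it A linewidth produces resonances.} Let $1\le\lambda\le\delta^2d^2$, and condition on everything but $m_i$. This fixes $\gamma_i$ and whether $i$ is regular. If it is, then $\gamma_i\le\delta d$, and $|x_i|\le\delta d$ implies $|V_i|\le2\delta$ and $|Em_i-\bar\kappa|\le3\delta$. By Eq.~(\ref{bulk}), $x_i$ has conditional density at least $c/d$ on this range. For $0<\gamma\le\delta d$,
\[
\int_{|x|\le\delta d}\min\Big(1,\frac{\lambda\gamma}{x^2+\gamma^2}\Big)dx\ge\sqrt{\lambda\min(\gamma,1)}.
\]
Indeed, for $\gamma\le\lambda$ the integrand is at least $1/2$ when $x^2\le\lambda\min(\gamma,1)$, and for $\gamma>\lambda$ it is at least $\lambda/(2\gamma)$ when $|x|\le\gamma$. Summing over $i$ with $pN/d=1$ gives
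\be\label{up}
\EE_QZ_\lambda\ge c\sqrt\lambda\,\Big(\,\overline{\EE_Q\sqrt{\min(\gamma_i,1)}}-\omega\Big).
\ee

(3) {\it Resonances produce a linewidth.} Here we must allow for the springs at $i$ entering the diagonal of $H^{(i)}$. Let $\mathcal F_i$ consist of the springs not attached to $i$ and the numbers $V_j$, $j\ne i$. It determines $H^{(i)}$ and $D^{(i)}_j=D_j-A_{ij}$. By Bayes' rule, given $\mathcal F_i$ the $k_{ij}$ are still independent under $\PP$, and the law of $k_{ij}$ is its original law reweighted by
\[
f\big((D_j^{(i)}+k_{ij}/d-V_j)/E\big).
\]
Let $S_i$ be the set of $j\ne i$ with $|V_j|\le2\delta$ and $|D_j^{(i)}-\bar\kappa|\le3\delta/2$. For $j\in S_i$ the weight lies in $[f_-,f_+]$, so the conditional law is at least $f_-/f_+$ times the original one. Let $\varphi_j$ be the conditional characteristic function of $k_{ij}$. Then $|\varphi_j(z)|^2$ is the mean of $\cos z(k-k')$ over two independent copies. Keeping the terms in which exactly one copy vanishes, we find for $j\in S_i$
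\[
|\varphi_j(z)|\le\exp\Big[-c_0p\int(1-\cos\kappa z)\,\nu(d\kappa)\Big],\qquad c_0=\frac{f_-^2}{2f_+^2}\le\frac12.
\]

The matrix $(2\lambda/d)\im G^{(i)}$ is real and positive, with norm at most $2\lambda/(pK)$. Write it as the Gram matrix of real vectors $v_j$, and let $g$ be a standard Gaussian vector. Then $e^{-\lambda d\im\Sigma_i}=\EE_g\exp(\ii\sum_jk_{ij}\,g\cdot v_j)$, so
\[
\EE[e^{-\lambda\gamma_i}|\mathcal F_i]\le\EE_ge^{-Y},\qquad Y(g)=c_0p\sum_{j\in S_i}\int\big(1-\cos(\kappa\,g\cdot v_j)\big)\,\nu(d\kappa).
\]
Suppose $\lambda\le K$. The norm bound and $\sin^2z\le2(1-\cos z)$ give $|\nabla Y|^2\le4c_0(\lambda/K)Y\le2Y$.

We use the Gaussian logarithmic Sobolev inequality $\operatorname{Ent}(F^2)\le2\EE_g|\nabla F|^2$, as in Herbst's argument~\cite{blm}. With $F=e^{-\theta Y/2}$ and $\ell(\theta)=\log\EE_ge^{-\theta Y}$, it gives $\theta\ell'-\ell\le-\theta^2\ell'$. So $(1+\theta)\ell(\theta)/\theta$ is nonincreasing, and $\ell(1)\le-\EE_gY/2$. Finally, $\EE_g\cos(\kappa\,g\cdot v_j)=e^{-\kappa^2|v_j|^2/2}$ and $1-e^{-\kappa^2z}\ge\kappa^2(1-e^{-z})$ for $z\ge0$. We conclude that for $1\le\lambda\le K$,
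\be\label{laplace}
\EE[e^{-\lambda\gamma_i}|\mathcal F_i]\le e^{-cZ_\lambda^{(i)}},\qquad Z_\lambda^{(i)}=p\sum_{j\in S_i}\min\big(1,\lambda\im G^{(i)}_{jj}/d\big).
\ee

If $G^{(i)}$ is padded with zeros, $G-G^{(i)}$ has rank one and norm at most $2/\eta$. Also, $S_i$ contains every $j\ne i$ with $|V_j|\le2\delta$ and $|D_j-\bar\kappa|\le\delta$. Therefore
\be\label{cavity}
Z_\lambda^{(i)}\ge Z_\lambda-\epsilon-3\lambda/K\quad\text{on }\mathcal D.
\ee

(4) {\it Closing the loop.} Take $K_0\ge\Lambda$. Since $\mathcal F_i$ fixes $H$ up to a move of row $i$, Eqs.~(\ref{degrees}), (\ref{laplace}) and (\ref{cavity}) give, for $1\le\lambda\le\Lambda$,
\[
\EE_Q(1-e^{-\lambda\gamma_i})\ge c\big(\EE_Q\min(1,Z_\lambda)-2\epsilon-3\lambda/K\big).
\]
We integrate this against $\lambda^{-3/2}d\lambda$, using
\[
\int_1^\Lambda(1-e^{-\lambda\gamma})\frac{d\lambda}{\lambda^{3/2}}\le\min(2,2\sqrt{\pi\gamma}),\qquad
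\int_1^\Lambda\min(1,Z_\lambda)\frac{d\lambda}{\lambda^{3/2}}\ge\min(\Phi,\sigma).
\]
The second integral equals $\Phi$ if $Z_\Lambda\le1$. Otherwise $Z_\lambda\ge\lambda Z_\Lambda/\Lambda\ge1/4$ on $[\Lambda/4,\Lambda]$, and this range contributes at least $\sigma$. The result is
\be\label{down}
\EE_Q\sqrt{\min(\gamma_i,1)}\ge c\big(\EE_Q\min(\Phi,\sigma)-4\epsilon-6\sqrt\Lambda/K\big).
\ee
At $\eta=1/d$ we have more simply $\gamma_i\ge1$.

Given $\Lambda$, the errors in Eqs.~(\ref{up}) and (\ref{down}) become an arbitrarily small multiple of $\sigma$ if we take $\epsilon$ small and then $K_0,d_0$ large. So there is $c_1>0$, {\it independent of $\Lambda$}, such that every tilted ensemble obeys
\be\label{key}
\Big[\,\EE_Q\min(\Phi,\sigma)\ge\frac\sigma4\ \text{ or }\ \eta=\frac1d\,\Big]\quad\Longrightarrow\quad\EE_QZ_\lambda\ge c_1\sigma\sqrt\lambda\quad\text{for }1\le\lambda\le\delta^2d^2.
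\ee
We now fix $\Lambda$ with $c_1\log\Lambda\ge2$, then $\epsilon$, then $K_0$, and last $d_0$, with $\delta^2d_0^2\ge2K_0$. Integrating over $\lambda$, the hypothesis of Eq.~(\ref{key}) implies
\be\label{gain}
\EE_Q\Phi\ge c_1\sigma\log\Lambda\ge2\sigma.
\ee

The logarithm here is the one responsible for the threshold $d\log d$ on trees~\cite{aat,aw,bapst}. Rank bounds such as Eq.~(\ref{stable}), and fractional moments of a fluctuating self-energy, were used for heavy-tailed matrices in~\cite{bg}. The tilting is related to Chatterjee's method for mean-field equations~\cite{chatterjee}. It replaces the usual martingale concentration of $\Phi$, which is not accurate enough near the level spacing.

{\it Flow to the Level Spacing---}
As in proofs of local laws for random matrices~\cite{esy}, we lower $\eta$ in steps, $\eta_l=2^{-l}/d$, for as long as $K=N\eta_l\ge K_0$. Let $B=[0,\sigma]$ for $l=0$ and $B=[\sigma/2,\sigma]$ for $l\ge1$. We claim that
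\be\label{gap}
\PP(\Phi\in B)\le e^{-\sigma^2K/24}.
\ee
Suppose not. By Eq.~(\ref{stable}), $U=(\sigma K/6)\operatorname{dist}(\Phi,B)$ then defines a tilted ensemble with $s=\sigma^2K/24$, and Eq.~(\ref{jensen}) gives $\EE_Q\operatorname{dist}(\Phi,B)\le\sigma/4$. Thus $\EE_Q\Phi\le5\sigma/4$, and for $l\ge1$ also $\EE_Q\min(\Phi,\sigma)\ge\sigma/4$. This contradicts Eq.~(\ref{gain}).

Halving $\eta$ reduces each $\im G_{jj}$, and hence $\Phi$, by at most a factor of two. At the first step at which $\Phi\le\sigma$, therefore, $\Phi$ lies in $B$. Summing Eq.~(\ref{gap}) over the steps up to $l$ gives, at $\eta=\eta_l$,
\be\label{order}
\PP(\Phi\le\sigma)\le Ce^{-cK}.
\ee

A second tilt gives the tail of $\gamma_i$. Suppose in addition that $K\le\delta^2d^2$, and take $\lambda=K$. Put $z_0=c_1\sigma\sqrt K/2$, $b=\min(\sigma^2/24,\,c_1\sigma/25)$, and
\[
U=\frac{\sigma K}{12}(\sigma-\Phi)_++\frac1{12}(Z_K-z_0)_+.
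\]
By Eq.~(\ref{stable}), $U$ changes by at most one in a move. If $\PP(U=0)\ge e^{-b\sqrt K}$, then Eq.~(\ref{jensen}) gives both $\EE_Q\min(\Phi,\sigma)\ge\sigma/2$ and $\EE_QZ_K\le z_0+12b\sqrt K<c_1\sigma\sqrt K$. This contradicts Eq.~(\ref{key}). Together with Eq.~(\ref{order}), it follows that $\PP(Z_K\le z_0)\le Ce^{-c\sqrt K}$. Equations~(\ref{degrees}), (\ref{laplace}) and (\ref{cavity}), in the original ensemble, now give
\be\label{small}
\PP(\gamma_i\le1/K)\le e\,\EE e^{-K\gamma_i}\le Ce^{-c\sqrt K}.
\ee

We can now prove Eq.~(\ref{high}). Its left side vanishes for $t>1/p$, so assume $t\le1/p$. Let $K$ be the largest of the numbers $N\eta_l=2^{-l}/p$ that does not exceed $\min(\sqrt{t/\rho},\delta^2d^2)$. It is at least half of this minimum. If $K<K_0$, then $t$ is bounded and Eq.~(\ref{high}) holds for large $C$. Otherwise, by Eq.~(\ref{wgamma}), $w_i(E)>tp$ implies $\gamma_i<\rho K/t\le1/K$. Equations~(\ref{average}) and (\ref{small}) give
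\[
\EE\sum_{E_\alpha\in I}\psi_\alpha(i)^2\,\one\{\psi_\alpha(i)^2>tp\}\le C\int_I\PP(\gamma_i\le1/K)\,dE\le Ce^{-c\min(t^{1/4},\,d)}.
\]
Averaging over $i$ completes the proof of the theorem.

{\it Conclusion---}
One law, a mode size of $N/d$, connects the localized modes of dense random-mass networks to the extended modes of sparse ones. Adding springs shrinks the modes inside the band, but confines them to a bounded number of sites only when a finite fraction of all pairs is connected.

Our bounds fix the order of the inverse participation ratio and not its prefactor. We have assumed bounded masses, and have not treated the band edges or connectivities below $d_0$. At fixed $d$ some term independent of $N$ must appear in Eq.~(\ref{ipr}), since isolated stars with about $d$ leaves occur with positive density and have localized modes in $I$. We do not claim that $e^{-cd}$, or the exponent $1/4$ in Eq.~(\ref{high}), is optimal.

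The proof never solves the self-consistent equation for the linewidths. It uses only the instability of the localized solution and the low rank of a single-site change, so it may be useful for other sparse disordered systems.

\end{document}
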